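\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cs}{C_{\rm sum}}

\begin{document}
\title{\LARGE On the Sum Capacity of Gaussian Multiple-Access-Z-Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian multiple access channel (MAC) that interferes with a point-to-point link is considered. For two MAC users with powers $P_1,P_2$ and cross gains $a\le b$, $a<1$, the sum capacity is determined whenever $\sqrt{ab}\,(1+P_1)\le 1+aP_1$ and the power of the interfered user is above an explicit threshold. The power $P_2$ is arbitrary. Below an explicit value of $P_1$, the optimal scheme is time division between the MAC users, with water-filling by the interfered user. Above that value, it is optimal to decode one interferer and to treat the other as noise. The sum capacity is also obtained for mixed interference with one very strong link, and for any number of MAC users whose carrier phases are unknown to the transmitters, in each case under explicit power conditions. The converses integrate the gradient of mutual information along a curve of channel gains, using the fact that independent signals are negatively correlated given their noisy sum.
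\end{abstract}

\section{Introduction}
When neighboring cells share a frequency band, each base station hears the uplink users of the other cell. Users in the same cell generally cause different amounts of interference, so the way they share the channel matters to their neighbor. Inside an isolated cell, time division and simultaneous transmission have the same sum rate. It is natural to ask which of them, if either, is optimal once the neighbor's rate is counted.

The simplest model for this question is the multiple-access-Z-interference channel (MAZIC) of Zhu, Shang, Chen and Poor \cite{ZSCP}:
\begin{align}
Y_1&=X_1+X_2+Z_1,\label{eq:ch1}\\
Y_2&=\sqrt a\,X_1+\sqrt b\,X_2+X_3+Z_2.\label{eq:ch2}
\end{align}
Receiver 1 wants the messages of users 1 and 2, and receiver 2 wants that of user 3. The noises are standard Gaussian, and user $k$ has power $P_k>0$.

With one interferer, the sum capacity under weak interference is attained by treating interference as noise (TIN) \cite{Costa85,Sason}. With two, it was found in \cite{ZSCP} for $a=b$, and for $a<b\le1$ on the surface
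\begin{equation}\label{eq:Pstar}
P_1=P_1^*:=\frac{1-\sqrt{ab}}{\sqrt{ab}-a},
\end{equation}
with $P_3$ above a threshold. Both sets have measure zero. Chaaban and Sezgin \cite{CS11} showed that for $a\ne b$, simultaneous transmission with TIN is always beaten by time division with TIN. Their upper bounds do not meet this rate, and they left the weak-interference sum capacity open. Later work gave constant-gap and generalized degrees-of-freedom results for this and larger uplink models \cite{GCDS,FW,JC}.

Two things make an exact converse difficult. First, the candidate optimum has slots with different powers, so the usual single-letter bounds, which are attained by one Gaussian law, are not tight. Second, Gaussian codes are not optimal in general. Several interferers can align at the unintended receiver \cite{BW,FW}, and non-Gaussian inputs can help even with two users \cite{Liu,Wyd}.

In this paper we determine the sum capacity on the whole range $P_1\le P_1^*$, for every $P_2$, provided that $P_3$ exceeds an explicit threshold. To our knowledge, this is the first exact sum capacity for the weak MAZIC on an open set of parameters. On part of this range it shows that time division with TIN, with suitable slot lengths and power control, cannot be improved by any code. The same argument treats mixed interference and cells with any number of users.

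The main step is a sharp bound on $h(X_1+X_2+Z)-h(\sqrt aX_1+\sqrt bX_2+Z)$ for independent vectors $X_1,X_2$. Writing such a difference as an integral of estimation errors is a known method \cite{GSV,PV,BLPS}. What we add is a sign condition on the cross term of the error matrix, together with a curve of gains on which the resulting inequality is tight in all time slots at once.

Section~\ref{sec:pre} fixes notation. Sections~\ref{sec:ach} and \ref{sec:ub} give the lower and upper bounds. Sections~\ref{sec:weak}, \ref{sec:mixed} and \ref{sec:K} contain the capacity results for weak interference, mixed interference and $K$ users. Section~\ref{sec:con} states what remains open.

\section{Preliminaries}\label{sec:pre}
Codes are defined as in \cite{ZSCP}. The messages are independent and uniform, the encoders are deterministic, and the length-$n$ inputs satisfy $\E|X_k|^2\le nP_k$. The sum capacity $\Cs$ is the supremum of the sum rates achievable with vanishing average error probability. The inputs induced by a code are independent and finitely supported.

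The following notation is used.
\begin{itemize}
\item Logarithms are natural, $\log(1/0)=\infty$, and $C(x)=\frac12\log(1+x)$.
\item $x\cdot y$ and $|x|$ are the real Euclidean inner product and norm. $Z$ is a standard Gaussian vector independent of the inputs.
\item $g(x)=\log(1+x)-\frac{x}{1+x}$, so that $g'(x)=x/(1+x)^2$.
\item For $0\le c<1$, $f_c(p)=C(p)-C(cp)$ and $T_c(p)=g(p)-g(cp)$.
\end{itemize}
Direct calculation gives
\begin{equation}\label{eq:tangent}
f_c'(p)=\frac{1-c}{2(1+p)(1+cp)},\qquad f_c(p)=\tfrac12T_c(p)+pf_c'(p).
\end{equation}
Hence $T_c'(p)=-2pf_c''(p)>0$, and $T_c$ increases from $0$ to $\log(1/c)$ on $(0,\infty)$. For fixed $p$, $T_c(p)$ decreases in $c$.

We use two known facts. Let $X$ be a finitely supported random vector and $G$ a real matrix. Put $I(G)=I(X;GX+Z)$ and $e=X-\E[X\mid GX+Z]$.
\begin{itemize}
\item \emph{Gradient} \cite{PV}: $I$ is continuously differentiable, and along a differentiable curve $G(t)$,
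\begin{equation}\label{eq:grad}
\tfrac{d}{dt}I(G)=\E[(Ge)\cdot(\dot Ge)].
\end{equation}
\item \emph{Concavity} \cite{Lamarca,RPD}, \cite[Sec.~2]{Reeves}: $I(G)$ is a concave function of $G^{T}G$ with gradient $\frac12\E[ee^{T}]$. Thus, for every $G'$,
\begin{equation}\label{eq:conc}
I(G')-I(G)\le\tfrac12\left(\E|G'e|^2-\E|Ge|^2\right).
\end{equation}
\end{itemize}
For singular $G^TG$, (\ref{eq:conc}) follows by continuity. It is needed only in Section~\ref{sec:K}.

\section{An Achievable Sum Rate}\label{sec:ach}
In Sections~\ref{sec:ach}--\ref{sec:weak} we assume that $0\le a<1$, $a\le b$, $b>0$ and
\begin{equation}\label{eq:cond}
\sqrt{ab}\,(1+P_1)\le1+aP_1 .
\end{equation}
For $0<a<b$ this says $P_1\le P_1^*$. For $a=0$ or $a=b$ it always holds. We define two numbers $M$ and $P_3^\circ$, distinguishing two cases.

\emph{Case A: $T_a(P_1)<\log(1/b)$.} Then $b<1$. As $\tau$ runs over $(0,1)$, $T_a(P_1/\tau)$ decreases from $\log(1/a)$ to $T_a(P_1)$, while $T_b(P_2/(1-\tau))$ increases from $T_b(P_2)$ to $\log(1/b)$. So there is a unique $\tau\in(0,1)$ with
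\begin{equation}\label{eq:tau}
T_a(p_1)=T_b(p_2),\qquad p_1=\frac{P_1}{\tau},\quad p_2=\frac{P_2}{1-\tau}.
\end{equation}
Since $T_a\ge T_b$, we have $p_1\le p_2$. Set
\begin{equation}\label{eq:MA}
M=\tau f_a(p_1)+(1-\tau)f_b(p_2),\qquad P_3^\circ=bp_2-aP_1-bP_2 .
\end{equation}

\emph{Case B: $T_a(P_1)\ge\log(1/b)$.} Set
\begin{equation}\label{eq:MB}
M=f_a(P_1),\qquad P_3^\circ=b(1+P_1)-1-aP_1 .
\end{equation}

The schemes are those of \cite{CS11}, with water-filling added, and of \cite{ZSCP}.

\begin{theorem}\label{thm:ach}
If $P_3\ge P_3^\circ$, the sum rate $C(aP_1+bP_2+P_3)+M$ is achievable.
\end{theorem}
\begin{IEEEproof}
Let $S=aP_1+bP_2+P_3$. All codebooks are Gaussian.

In Case A, user 1 sends with power $p_1$ for a fraction $\tau$ of the time, and user 2 sends with power $p_2$ for the rest. User 3 has powers $S-ap_1$ and $S-bp_2$ in the two slots. These average to $P_3$, and they are nonnegative because $ap_1\le bp_2\le S$. Receiver 2 treats interference as noise. The sum rate is $C(S)+f_a(p_1)$ in the first slot and $C(S)+f_b(p_2)$ in the second.

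In Case B, take
\[
R_1=C(P_1),\qquad R_2=C\Big(\frac{bP_2}{1+aP_1+P_3}\Big),\qquad R_3=C\Big(\frac{P_3}{1+aP_1}\Big).
\]
The condition $P_3\ge P_3^\circ$ gives $R_2\le C(P_2/(1+P_1))$. Both receivers can therefore decode and remove $X_2$ first. Receiver 1 then decodes $X_1$, and receiver 2 decodes $X_3$ with $X_1$ as noise. The rates add to $C(S)+f_a(P_1)$.
\end{IEEEproof}

\section{An Upper Bound}\label{sec:ub}
\begin{theorem}\label{thm:ent}
Let $X_1,X_2$ be independent, finitely supported vectors in $\mathbb R^n$ with $\E|X_k|^2\le nP_k$. Under (\ref{eq:cond}),
\begin{equation}\label{eq:ent}
h(X_1+X_2+Z)-h(\sqrt a\,X_1+\sqrt b\,X_2+Z)\le nM .
\end{equation}
\end{theorem}

Centering changes no entropy and does not increase power, so we take $\E X_k=0$. For gains $u=(u_1,u_2)$ with $u_k\ge0$, put
\[
U_k=\sqrt{u_k}\,X_k,\qquad Y=U_1+U_2+Z,\qquad \psi(u)=h(Y)-h(Z),
\]
and
\begin{equation}\label{eq:E}
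e_k=U_k-\E[U_k\mid Y],\qquad E_{jk}=\E[e_j\cdot e_k].
\end{equation}
The function $\psi$ is continuous, and the left side of (\ref{eq:ent}) is $\psi(1,1)-\psi(a,b)$. Along a curve $u(t)$ of positive gains with logarithmic speeds $x_k=\dot u_k/u_k$, (\ref{eq:grad}) reads
\begin{equation}\label{eq:dpsi}
2\dot\psi=\E\Big[\Big(\sum_je_j\Big)\cdot\Big(\sum_kx_ke_k\Big)\Big]=\sum_{j,k}\frac{x_j+x_k}{2}E_{jk}.
\end{equation}
The first lemma controls the off-diagonal term. It is proved in Appendix~\ref{apx:neg}.

\begin{lemma}\label{lem:neg}
For all gains, $E_{12}\le0$.
\end{lemma}

\begin{lemma}\label{lem:step}
Let $s_1,s_2$ be real numbers. At any point of the curve where $x_1\le s_1^2$, $x_2\le s_2^2$ and $x_1+x_2\ge2s_1s_2$,
\begin{equation}\label{eq:step}
\dot\psi\le\frac n2\Big(1+\sum_k(s_k-1)^2u_kP_k\Big).
\end{equation}
\end{lemma}
\begin{IEEEproof}
We have
\begin{align*}
2\dot\psi&=x_1E_{11}+x_2E_{22}+(x_1+x_2)E_{12}\\
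&\overset{(a)}{\le}s_1^2E_{11}+s_2^2E_{22}+2s_1s_2E_{12}=\E|s_1e_1+s_2e_2|^2\\
&\overset{(b)}{\le}\E|s_1U_1+s_2U_2-Y|^2\\
&\overset{(c)}{=}n+\sum_k(s_k-1)^2\E|U_k|^2 .
\end{align*}
Step $(a)$ uses $E_{kk}\ge0$ and Lemma~\ref{lem:neg}. Step $(b)$ compares the conditional mean of $s_1U_1+s_2U_2$ with the estimator $Y$. Step $(c)$ holds because $U_1,U_2,Z$ are independent and centered.
\end{IEEEproof}

We now choose the curve. If user $k$ is alone in a slot with a Gaussian input of power $p_k$, the conditional mean of $s_kU_k$ in that slot equals $Y$ exactly when $s_k=1+1/(p_ku_k)$. Step $(b)$ is then tight in both slots, and step $(a)$ is tight if $x_k=s_k^2$. The next lemma, proved in Appendix~\ref{apx:curve}, describes the gain that moves at this speed.

\begin{lemma}\label{lem:curve}
Let $0\le c<1$, $p>0$ and $T=T_c(p)$. Define $u(t)$ on $[0,T]$ by $g(pu(t))=g(cp)+t$, and put $m(t)=1/(pu(t))$. Then $u$ is continuous, $u(0)=c$, $u(T)=1$, and $\dot u/u=(1+m)^2$ for $t>0$. Moreover,
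\begin{align}
\int_0^Tm^2u\,dt&=2f_c'(p),\label{eq:int1}\\
\int_0^Tm^2\,dt&=T-\log\frac{c(1+p)^2}{(1+cp)^2},\label{eq:int2}
\end{align}
where (\ref{eq:int2}) is infinite if $c=0$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thm:ent}]
In both cases we integrate (\ref{eq:step}) over $[\delta,T]$ and let $\delta\downarrow0$, which allows $a=0$.

\emph{Case A.} Let $(u_1,m_1)$ and $(u_2,m_2)$ be given by Lemma~\ref{lem:curve} for $(c,p)=(a,p_1)$ and $(b,p_2)$. By (\ref{eq:tau}) they have the same duration $T$, so $u(t)$ joins $(a,b)$ to $(1,1)$. Take $s_k=1+m_k$. Then $x_k=s_k^2$ and $x_1+x_2\ge2s_1s_2$. Lemma~\ref{lem:step} and (\ref{eq:int1}) give
\begin{align*}
\frac{\psi(1,1)-\psi(a,b)}{n}&\le\frac T2+P_1f_a'(p_1)+P_2f_b'(p_2)\\
&=\tau\Big(\frac T2+p_1f_a'(p_1)\Big)+(1-\tau)\Big(\frac T2+p_2f_b'(p_2)\Big).
\end{align*}
This equals $M$ by (\ref{eq:tangent}).

\emph{Case B.} Let $(u_1,m)$ be given by Lemma~\ref{lem:curve} for $(c,p)=(a,P_1)$, so that $T=T_a(P_1)$. The definition of Case B gives the first inequality in
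\[
0\le T-\log\frac1b\le\int_0^Tm^2\,dt .
\]
By (\ref{eq:int2}), the second is exactly condition (\ref{eq:cond}). Hence there is a $t_0\in[0,T]$ with $\int_{t_0}^Tm^2dt=T-\log(1/b)$. Define
\[
x_2(t)=\begin{cases}1,&t\le t_0,\\1-m(t)^2,&t>t_0,\end{cases}
\qquad u_2(t)=b\exp\int_0^tx_2(r)\,dr .
\]
Then $u_2(0)=b$ and $u_2(T)=1$. Take $s_1=1+m$ and $s_2=1$. We have $x_1=s_1^2$, $x_2\le s_2^2$ and
\[
x_1+x_2\ge(1+m)^2+1-m^2=2s_1s_2 .
\]
So Lemma~\ref{lem:step} applies, and its term in $P_2$ vanishes. By (\ref{eq:int1}) and (\ref{eq:tangent}),
\[
\frac{\psi(1,1)-\psi(a,b)}{n}\le\frac T2+P_1f_a'(P_1)=f_a(P_1)=M .
\]
\end{IEEEproof}

\section{MAZICs with Weak Interference}\label{sec:weak}
The main result follows. It is stated for all $b\ge a$, since the proof does not need $b\le1$.

\begin{theorem}\label{thm:main}
Let $0\le a<1$, $a\le b$, $b>0$ and $\sqrt{ab}\,(1+P_1)\le1+aP_1$. Then
\begin{equation}\label{eq:main}
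\Cs\le\frac12\log(1+aP_1+bP_2+P_3)+M,
\end{equation}
with equality if $P_3\ge P_3^\circ$. Here $M$ and $P_3^\circ$ are given by (\ref{eq:MA}) if $T_a(P_1)<\log(1/b)$, and by (\ref{eq:MB}) otherwise.
\end{theorem}
\begin{IEEEproof}
Achievability is Theorem~\ref{thm:ach}. For any reliable sequence of codes, and some $\epsilon_n\to0$,
\begin{align*}
n(R_1+R_2+R_3-\epsilon_n)&\overset{(a)}{\le}I(X_1,X_2;Y_1)+I(X_3;Y_2)\\
&=\big[h(Y_2)-h(Z)\big]+\big[h(X_1+X_2+Z)-h(\sqrt aX_1+\sqrt bX_2+Z)\big]\\
&\overset{(b)}{\le}nC(aP_1+bP_2+P_3)+nM .
\end{align*}
Step $(a)$ is Fano's inequality. Step $(b)$ uses the maximum-entropy property of the Gaussian law and Theorem~\ref{thm:ent}.
\end{IEEEproof}

\textit{Remark:} For $a=b$ we get $p_1=p_2=P_1+P_2$ and $P_3^\circ=0$, which is the symmetric result of \cite{ZSCP}. At $P_1=P_1^*$ we recover their other sum-capacity result, with the same threshold on $P_3$.

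\textit{Remark:} Let $0<a<b<1$, and let $P_1^\circ$ solve $T_a(P_1^\circ)=\log(1/b)$. Since (\ref{eq:int2}) is positive, $P_1^\circ<P_1^*$. Time division is optimal for $P_1<P_1^\circ$, and the scheme of \cite{ZSCP} is optimal on the whole interval $[P_1^\circ,P_1^*]$, in each case for $P_3\ge P_3^\circ$. The discussion in \cite[Sec.~VII-B]{ZSCP} asserts that time sharing improves on that scheme for $\frac{1-b}{b-a}\le P_1\le P_1^*$. By Theorem~\ref{thm:main}, this can be true only for $P_1<P_1^\circ$.

\begin{example}
Let $a=0.01$ and $b=0.1$, so that $P_1^\circ\approx25.8$ and $P_1^*\approx44.8$. For $P_1=P_2=10$ we find $\tau\approx0.665$, $P_3^\circ\approx1.9$ and $M\approx1.219$. Simultaneous transmission with TIN has $\frac12\log10\approx1.151$ in place of $M$. For $P_1^\circ\le P_1\le P_1^*$, the sum capacity is determined for all $P_2$ and all $P_3\ge3.2$.
\end{example}

\section{MAZICs with Mixed Interference}\label{sec:mixed}
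If $b\ge1$, Case B always applies, and Theorem~\ref{thm:main} takes the following form.

\begin{corollary}
If $a<1\le b$, $\sqrt{ab}\,(1+P_1)\le1+aP_1$ and $b(1+P_1)\le1+aP_1+P_3$, then
\[
\Cs=C(P_1)+C\Big(\frac{bP_2+P_3}{1+aP_1}\Big).
\]
\end{corollary}

Next consider the class $b\ge1+aP_1+P_3$. For it, \cite[Sec.~VI-B]{ZSCP} gives an achievable region and a boundary point, and notes that time sharing can raise the sum rate. The next theorem identifies the optimum.

\begin{theorem}\label{thm:mixed}
Let $0<a<1$ and $b\ge1+aP_1+P_3$.
\begin{enumerate}
\item If $g(P_2)\ge\log(1/a)$, and in particular if $a(1+P_2)\ge e$, then
\begin{equation}\label{eq:mix1}
\Cs=\min\{C(P_2)+C(aP_1+P_3),\ C(P_1+P_2)+C(P_3)\}.
\end{equation}
\item If $g(P_2)<\log(1/a)$, let $\sigma\in(0,1)$ solve $g(P_2/\sigma)=T_a(P_1/(1-\sigma))$. If $P_3\ge aP_1\sigma/(1-\sigma)$, then
\begin{equation}\label{eq:mix2}
\Cs=C(aP_1+P_3)+\sigma C\Big(\frac{P_2}{\sigma}\Big)+(1-\sigma)f_a\Big(\frac{P_1}{1-\sigma}\Big).
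\end{equation}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
For the converse, reveal $X_2$ to receiver 2. This gives the channel with cross gain $0$ for user 2 and $a$ for user 1. Apply (\ref{eq:main}) to it with the two users interchanged. Condition (\ref{eq:cond}) holds because one gain is zero, and $T_0=g$, $f_0=C$. Case B yields the first term of (\ref{eq:mix1}), and Case A yields (\ref{eq:mix2}). The second term of (\ref{eq:mix1}) is the interference-free bound.

To achieve (\ref{eq:mix1}), take
\[
R_1=\min\Big\{C\Big(\frac{P_1}{1+P_2}\Big),C\Big(\frac{aP_1}{1+P_3}\Big)\Big\},\qquad R_2=C(P_2),\qquad R_3=C(P_3).
\]
Receiver 1 decodes in the order $X_1,X_2$, and receiver 2 in the order $X_2,X_1,X_3$. Its first step succeeds because $b\ge1+aP_1+P_3$.

To achieve (\ref{eq:mix2}), use the Case A scheme of the modified channel. In the slot of user 2, user 3 has power $aP_1+P_3$. Receiver 2 can therefore decode $X_2$ at rate $C(P_2/\sigma)$ and remove it without side information.
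\end{IEEEproof}

\section{MAZICs with $K$ Unsynchronized Users}\label{sec:K}
We now allow any number of users in the interfering cell. The channel is complex and constant over the block:
\begin{equation}\label{eq:Kch}
Y_1=\sum_{k=1}^Ke^{i\theta_k}X_k+Z_1,\qquad Y_2=\sum_{k=1}^K\sqrt{a_k}\,e^{i(\theta_k+\varphi_k)}X_k+X_0+Z_2 .
\end{equation}
The gains $a_k\in[0,1)$, not all zero, and the phases $\varphi_k$ are arbitrary and known to everyone. The carrier phases $\theta_k$ are independent and uniform, and are drawn once per codeword. They are known to the receivers but not to the transmitters, and the error probability is averaged over them. Powers, noise variances and rates are measured per real dimension, and $n$ now denotes the number of real dimensions in a block.

Let $a_{\max}=\max_ka_k$, and assume that
\begin{equation}\label{eq:Kcond}
\sum_{k:\,a_k<a_{\max}}\frac{P_k}{T_{a_k}^{-1}(\log(1/a_{\max}))}<1 .
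\end{equation}
For $K=2$ and unequal gains this is Case A. On $0<T<\log(1/a_{\max})$, the function $\sum_{k=1}^KP_k/T_{a_k}^{-1}(T)$ decreases continuously from $\infty$ to the left side of (\ref{eq:Kcond}). So it equals $1$ at a unique $T$. For this $T$ put $p_k=T_{a_k}^{-1}(T)$ and $\tau_k=P_k/p_k$, so that $\sum_k\tau_k=1$.

\begin{theorem}\label{thm:K}
Assume (\ref{eq:Kcond}), and let $S=P_0+\sum_{k=1}^Ka_kP_k$. If $S\ge\max_ka_kp_k$, the sum capacity of (\ref{eq:Kch}) is
\begin{equation}\label{eq:Kcap}
\Cs=C(S)+\sum_{k=1}^K\tau_kf_{a_k}(p_k).
\end{equation}
It is achieved by time division, water-filling and TIN.
\end{theorem}

For centered inputs, put $U_k=\sqrt{u_k}\,e^{i\theta_k}X_k$ and $Y=\sum_{k=1}^KU_k+Z$. For each fixed $\theta$, define $\psi(u,\theta)$, $e_k$ and $E_{jk}$ as in Section~\ref{sec:ub}. A bar denotes the average over $\theta$. The following replacement for Lemma~\ref{lem:neg} is proved in Appendix~\ref{apx:rot}.

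\begin{lemma}\label{lem:rot}
For all gains and all real $s_1,\dots,s_K$, we have $\sum_{j,k}(s_j-s_k)^2\bar E_{jk}\le0$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thm:K}]
For achievability, user $k$ sends alone with power $p_k$ for a fraction $\tau_k$ of the time, during which user 0 has power $S-a_kp_k$. With circularly symmetric Gaussian codebooks, the ensemble error probability does not depend on $\theta$. The rates are computed as in Theorem~\ref{thm:ach}.

For the converse, apply Fano's inequality conditionally on $\theta$, as in Theorem~\ref{thm:main}. Since $\theta+\varphi$ is also uniform,
\begin{equation}\label{eq:Kfano}
n\Big(\sum_{k=0}^KR_k-\epsilon_n\Big)\le nC(S)+\bar\psi(1,\dots,1)-\bar\psi(a_1,\dots,a_K).
\end{equation}
Let $(u_k,m_k)$ be given by Lemma~\ref{lem:curve} for $(a_k,p_k)$. All these curves have duration $T$. With $s_k=1+m_k$, (\ref{eq:dpsi}) gives
\begin{align*}
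2\frac{d\bar\psi}{dt}&=\sum_{j,k}s_js_k\bar E_{jk}+\frac12\sum_{j,k}(s_j-s_k)^2\bar E_{jk}\\
&\le\sum_{j,k}s_js_k\bar E_{jk}\le n\Big(1+\sum_km_k^2u_kP_k\Big).
\end{align*}
The first inequality is Lemma~\ref{lem:rot}. The second repeats steps $(b)$ and $(c)$ of Lemma~\ref{lem:step} for each $\theta$. Integrating, and using (\ref{eq:int1}) and (\ref{eq:tangent}), we obtain
\[
\frac{\bar\psi(1,\dots,1)-\bar\psi(a_1,\dots,a_K)}{n}\le\frac T2+\sum_kP_kf_{a_k}'(p_k)=\sum_k\tau_kf_{a_k}(p_k).
\]
Together with (\ref{eq:Kfano}), this proves (\ref{eq:Kcap}).
\end{IEEEproof}

\section{Conclusion}\label{sec:con}
We have determined the sum capacity of the Gaussian MAZIC on explicit open sets of weak and mixed interference, and for any number of unsynchronized users. In the time-division regime, the optimal slot lengths are those that make $T_{a_k}(p_k)$ the same for all users. This is also the condition under which all gains reach the end of the curve in the converse at the same time.

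The problem is not solved for all parameters. If $P_3<P_3^\circ$, the bound (\ref{eq:main}) remains valid, but our schemes do not attain it. We do not claim that $P_1^*$ is the exact limit of Gaussian optimality. For three or more distinct cross gains, our proof needs the carrier phases to be unknown to the transmitters. Finally, we have not determined the full capacity region, which contains that of the Gaussian Z-interference channel as a section.

\appendices
\section{Proof of Lemma \ref{lem:neg}}\label{apx:neg}
We use the two-replica device that is standard in statistical physics. Given $Y$, let $(U_1',U_2')$ be an independent copy of $(U_1,U_2)$. With $D_k=U_k-U_k'$, we have $E_{12}=\frac12\E[D_1\cdot D_2]$.

Let $\mu_k$ be the mass function of $U_k$, let $\phi$ be the density of $Z$, and let $q$ be the density of $Y$. By independence of $U_1$ and $U_2$, the probability that $(U_1,U_2,U_1',U_2')=(v_1,v_2,v_1',v_2')$ is
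\[
\mu_1(v_1)\mu_1(v_1')\mu_2(v_2)\mu_2(v_2')\int\frac{\phi(y-v_1-v_2)\,\phi(y-v_1'-v_2')}{q(y)}\,dy .
\]
Put $d_k=v_k-v_k'$ and $v=(v_1+v_1'+v_2+v_2')/2$. The numerator in the integral equals
\[
(2\pi)^{-n}\exp\big(-|y-v|^2-\tfrac14|d_1+d_2|^2\big).
\]
The probability is therefore $w\,e^{-d_1\cdot d_2/2}$, where
\[
w=\mu_1(v_1)\mu_1(v_1')\mu_2(v_2)\mu_2(v_2')\,e^{-(|d_1|^2+|d_2|^2)/4}\int\frac{e^{-|y-v|^2}}{(2\pi)^nq(y)}\,dy\ \ge0 .
\]
Exchanging $v_1$ and $v_1'$ leaves $v$ and $w$ unchanged and reverses the sign of $d_1\cdot d_2$. Averaging the finite sum for $\E[D_1\cdot D_2]$ with its image under this exchange gives
\[
\E[D_1\cdot D_2]=-\sum w\,(d_1\cdot d_2)\sinh\frac{d_1\cdot d_2}{2}\le0 .
\]

\section{Proof of Lemma \ref{lem:curve}}\label{apx:curve}
The function $g$ increases continuously from $0$ to $\infty$. Hence $u$ is well defined and continuous, with the stated endpoints. Differentiating its definition gives
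\[
dt=\frac{p^2u}{(1+pu)^2}\,du ,
\]
which is the same as $\dot u/u=(1+m)^2$. It follows that
\[
\int_0^Tm^2u\,dt=\int_c^1\frac{du}{(1+pu)^2}=\frac{1-c}{(1+p)(1+cp)}=2f_c'(p),
\]
and that
\[
\int_0^T(1-m^2)\,dt=\int_c^1\Big(\frac{2p}{1+pu}-\frac1u\Big)du=\log\frac{c(1+p)^2}{(1+cp)^2}.
\]

\section{Proof of Lemma \ref{lem:rot}}\label{apx:rot}
Fix $u$ and $\theta$, and identify $\mathbb C^{n/2}$ with $\mathbb R^n$. Apply (\ref{eq:conc}) with $G$ the channel at phases $\theta$, and $G'$ the channel at phases $\theta\pm\varepsilon s$. Then $Ge=\sum_ke_k$ and $G'e=\sum_ke^{\pm i\varepsilon s_k}e_k$. When the two inequalities are added, the terms that are odd in $\varepsilon$ cancel, leaving
\[
\psi(u,\theta+\varepsilon s)+\psi(u,\theta-\varepsilon s)-2\psi(u,\theta)\le\sum_{j,k}\big(\cos(\varepsilon(s_j-s_k))-1\big)E_{jk}.
\]
The left side has mean zero when $\theta$ is uniform. Average over $\theta$, divide by $\varepsilon^2$, and let $\varepsilon\to0$. This gives $0\le-\frac12\sum_{j,k}(s_j-s_k)^2\bar E_{jk}$.

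\end{document}
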